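\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sbp}{\mathcal{S}_{bp}}
\newcommand{\Poi}[1]{\cP^{\mathrm{poi}}_{#1}}
\newcommand{\Gb}[1]{\cP^{\mathrm{gb}}_{#1}}
\newcommand{\Conn}[1]{\xleftrightarrow{\text{in }#1}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\oQ}{\overline{Q}}

\title{Disagreement percolation for Gibbs ball models\\ by lowering the activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofer-Temmel and Houdebert showed that two Gibbs ball models with different boundary conditions can be thinned from one Poisson process in such a way that they differ only on balls connected to the boundary.
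We give a short, self-contained proof.
Instead of sweeping the state space along a total order, we lower the activity next to the boundary and propose points there at random.
One identity, the quotient rule for two power series, then yields all three marginals of the coupling.
We also derive uniqueness of the Gibbs state and exponential decay of correlations below the percolation threshold.
\end{abstract}

\noindent Keywords: disagreement percolation, Gibbs point process, dependent thinning, Boolean model, localisation, unique Gibbs state

\tableofcontents

\section{Introduction}
\label{sec_intro}

A Gibbs point process is prescribed by its conditional laws in bounded regions, and one wants to know when these determine it.
For lattice fields, van den Berg and Maes~\cite{BM} reduced this question to independent percolation.
They couple two finite systems with different boundary conditions so that each disagreement is joined to the boundary by an open path of a Bernoulli field.
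Hofer-Temmel~\cite{HT} transferred the method to hard spheres.
Hofer-Temmel and Houdebert~\cite{HTH} extended it to balls of random radii under any interaction that has bounded Papangelou intensity and does not act between non-touching configurations.
Their central result is the existence of the coupling, Theorem~\ref{thm_coupling} below.

The constructions of this coupling known to us have two stages.
The first puts a measurable total order on the state space and proves that a certain thinning of a Poisson process along this order is Gibbs.
The second applies this thinning to successive random layers, starting at the boundary, and has to show that the layers assemble to the right laws.
In~\cite{HTH} the order interleaves binary digits, and the thinning probability is a one-sided derivative of the free energy along it.
Last and Otto~\cite{LO} redo the first stage on Borel spaces by Lebesgue--Stieltjes calculus and a Poisson embedding.
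They also supply the verification of the marginals in the second stage, by the spatial Markov property at stopping sets.
Their version underlies the later work~\cite{BL,HOS1,HOS2}.
For finite range interactions, Dereudre~\cite{Der} works with small cubes instead, taking Poisson domination as an input and slightly enlarging the range.

The aim of this paper is a proof in a single stage and without any order.
We keep track of a remaining intensity measure, initially that of the Poisson process.
A step lowers this intensity by a random factor on the balls touching the boundary cluster built so far, and proposes one random ball among them.
Each marginal accepts the ball with a probability given by a ratio of partition functions.
As functions of the lowering factor, partition functions are power series, and differentiating their quotient shows that a step preserves each target law on average.
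This is our only lemma.
It covers the two Gibbs marginals and the Poisson marginal alike.

Several ingredients are borrowed.
Exploring from the boundary inwards goes back to~\cite{BM}, and our acceptance probability is the analogue of the ratio in~\cite{HT,HTH,LO}.
Lowering an activity while pinning points, so that the law is a martingale, is the negative-fields localisation of Chen and Eldan~\cite{CE}.
Kuchukova, Vempala and Zhang~\cite{KVZ} use a continuum version of it to bound mixing times, and the Poisson process construction of Klartag and Lehec~\cite{KL} is a close relative.
What seems to be new is to run three such localisations on common randomness, in a region chosen from the boundary cluster.

Section~\ref{sec_prelim} fixes the notation and Section~\ref{sec_results} states the results.
The coupling is built in Section~\ref{sec_coupling}, which relies on no earlier result about Gibbs processes or percolation.
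Section~\ref{sec_consequences} deduces uniqueness and decay of correlations.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Space}

The setting is that of~\cite{HTH}.
We write $\Leb$ for Lebesgue measure on $\RR^d$ and $\theta$ for Euclidean distance between points or sets.
A point $X=(x,r)$ of $S:=\RR^d\times\RR_+$ represents the closed ball $B(X)$ with centre $x$ and radius $r$.
A \emph{configuration} is a set $\omega\subseteq S$ with finitely many points centred in each bounded set.
We put $B(\omega):=\bigcup_{X\in\omega}B(X)$ and $\omega\cup X:=\omega\cup\{X\}$.

The space of configurations carries the $\sigma$-algebra generated by the counting variables, and $\xi$ is its canonical variable.
For a Borel set $\Delta\subseteq S$, let $\omega_\Delta:=\omega\cap\Delta$, let $\Omega_\Delta$ be the configurations contained in $\Delta$, and let $\cF_\Delta$ be generated by $\xi_\Delta$.
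In subscripts, $\Lambda\subseteq\RR^d$ stands for $\Lambda\times\RR_+$.
The class $\Sbp$ consists of the Borel sets of $S$ with bounded projection on $\RR^d$.

For $A,A'\subseteq\RR^d$ we write $A\Conn{\omega}A'$ if there are $n\ge0$ and $X_1,\dots,X_n\in\omega$ such that consecutive members of $A,B(X_1),\dots,B(X_n),A'$ intersect.
In this notation a point $X$ or a configuration $\gamma$ stands for $B(X)$ or $B(\gamma)$.
The \emph{cluster} of $X\in\omega$ consists of all $Y\in\omega$ with $X\Conn{\omega}Y$.

\subsection{Point processes}

The expectation of $h$ under a law $\cP$ is written $\cP(h)$.
For $\alpha>0$ and a probability measure $Q$ on $\RR_+$, let $\Poi{\alpha,Q}$ be the Poisson law with intensity measure $\alpha\Leb\otimes Q$, and $\Poi{\Delta,\alpha,Q}$ its restriction to $\Delta$.
The \emph{percolation threshold} $\alpha_c(d,Q)$ is the supremum of those $\alpha$ for which all clusters are almost surely finite.
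It is positive if $\int r^d\,Q(\D r)<\infty$~\cite{Gou}.

Two standard facts are used, both only for the decay of correlations.
One is the Mecke equation~\cite[Theorem 4.1]{LP}: a Poisson process $\xi$ with intensity measure $\nu$ satisfies
$\mathbb{E}\sum_{X\in\xi}F(X,\xi)=\int\mathbb{E}F(X,\xi\cup X)\,\nu(\D X)$ for measurable $F\ge0$.
The other is the following.

\begin{Thm}[\cite{MR,Zie}]
\label{thm_boolean}
Let $Q$ have bounded support and $\alpha<\alpha_c(d,Q)$.
There are $K,\kappa>0$ such that, for all Borel sets $A,A'\subseteq\RR^d$ with $A$ inside a unit cube,
\[
 \Poi{\alpha,Q}\bigl(A\Conn{\xi}A'\bigr)\le K e^{-\kappa\,\theta(A,A')}.
\]
\end{Thm}

\subsection{Gibbs point processes}

A \emph{Hamiltonian} assigns an energy $H(\omega\mid\gamma)\in\,]-\infty,\infty]$ to each finite configuration $\omega$ and each configuration $\gamma$ disjoint from it.
It is measurable on $\Omega_\Delta\times\Omega_{\Delta^c}$ for each $\Delta\in\Sbp$, and for pairwise disjoint $\omega,\sigma,\gamma$ it satisfies
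\begin{equation}
\label{eq_additive}
 H(\emptyset\mid\gamma)=0,\qquad
 H(\omega\cup\sigma\mid\gamma)=H(\omega\mid\gamma)+H(\sigma\mid\gamma\cup\omega).
\end{equation}
(In~\cite{HTH} the Hamiltonian carries a domain as a subscript, but the axioms there make its value independent of the domain.)
Fix an activity $\lambda>0$ and a radius measure $Q$.
For $\Delta\in\Sbp$ and $\gamma\in\Omega_{\Delta^c}$, let $\Gb{\Delta,\gamma}$ be the probability measure proportional to
\[
 e^{-H(\omega\mid\gamma)}\,\Poi{\Delta,\lambda,Q}(\D\omega).
\]
A law $\cP$ is a \emph{Gibbs state} if it satisfies the DLR equations: for each $\Delta\in\Sbp$, the conditional law of $\xi_\Delta$ given $\xi_{\Delta^c}=\gamma$ is $\Gb{\Delta,\gamma}$.
As in~\cite{HTH}, we take the existence of a Gibbs state as given wherever one is mentioned.

\subsection{Domination and locality}

The two hypotheses on the interaction are that, for some constant $\alpha$,
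\begin{align}
 \lambda e^{-H(\{X\}\mid\gamma)}&\le\alpha
 &&\text{whenever }X\notin\gamma, \tag{Dom}\label{eq_dom}\\
 H(\omega\mid\gamma)&=H(\omega\mid\emptyset)
 &&\text{whenever }B(\omega)\cap B(\gamma)=\emptyset. \tag{Loc}\label{eq_loc}
\end{align}

\section{Results and discussion}
\label{sec_results}

\subsection{The method of disagreement percolation}

\begin{Def}[\cite{HTH}]
\label{def_dac}
A \emph{disagreement coupling family at level} $(\oa,\oQ)$ gives, for each $\Delta\in\Sbp$ and $\gamma^1,\gamma^2\in\Omega_{\Delta^c}$, the law of a triple $(\xi^1,\xi^2,\xi^3)$ in $\Omega_\Delta^3$.
This law depends measurably on $(\gamma^1,\gamma^2)$ and satisfies
\begin{subequations}
\begin{gather}
 \xi^1\sim\Gb{\Delta,\gamma^1},\qquad
 \xi^2\sim\Gb{\Delta,\gamma^2},\qquad
 \xi^3\sim\Poi{\Delta,\oa,\oQ},\label{eq_marginals}\\
 \xi^1\cup\xi^2\subseteq\xi^3\quad\text{a.s.},\label{eq_inclusion}\\
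 X\Conn{\xi^3}\gamma^1\cup\gamma^2\ \text{ for all }X\in\xi^1\bigtriangleup\xi^2\quad\text{a.s.}\label{eq_connection}
\end{gather}
\end{subequations}
\end{Def}

The three theorems below are those of~\cite{HTH}.
The first is the main one.

\begin{Thm}
\label{thm_coupling}
Under~\eqref{eq_dom} and~\eqref{eq_loc} there is a disagreement coupling family at level $(\alpha,Q)$.
\end{Thm}

As in~\cite{LO}, the connecting path in~\eqref{eq_connection} will even lie in $\xi^1\cup\xi^2$.

\begin{Thm}
\label{thm_unique}
Suppose that there is a disagreement coupling family at a level $(\oa,\oQ)$ with $\oa<\alpha_c(d,\oQ)$.
Then the Gibbs state is unique.
\end{Thm}

Let $\rho_1$ and $\rho_2$ be the Lebesgue densities of the first two factorial moment measures of the centres under the Gibbs state.
The \emph{pair correlation function} is $\rho(x,y):=\rho_2(x,y)-\rho_1(x)\rho_1(y)$, defined almost everywhere.

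\begin{Thm}
\label{thm_decay}
In the situation of Theorem~\ref{thm_unique}, suppose that $\oQ([0,r_0])=1$ with $r_0<\infty$.
Let $\cP$ be the Gibbs state and let $\kappa$ be given by Theorem~\ref{thm_boolean} for $(\oa,\oQ)$.
There is a constant $K'$ with the following properties, for all bounded Borel sets $\Lambda_1,\Lambda_2\subseteq\RR^d$ with $\Lambda_1$ inside a unit cube and all $E\in\cF_{\Lambda_1}$.
\begin{enumerate}
\item[(a)] If $\Lambda_1\subseteq\Lambda_2$ and $\gamma\in\Omega_{\Lambda_2^c}$ has radii at most $r_0$, then
\[
 |\Gb{\Lambda_2,\gamma}(E)-\cP(E)|\le K'e^{-\kappa\,\theta(\Lambda_1,\Lambda_2^c)}.
\]
\item[(b)] If $F\in\cF_{\Lambda_2}$, then
$|\cP(E\cap F)-\cP(E)\cP(F)|\le K'e^{-\kappa\,\theta(\Lambda_1,\Lambda_2)}$.
\item[(c)] For almost all $(x,y)$, we have $|\rho(x,y)|\le K'e^{-\kappa\,\theta(x,y)}$.
\end{enumerate}
\end{Thm}

The bound on the radii of $\gamma$ in (a) is tacit in~\cite{HTH}, whose proof uses it.
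It cannot be dropped: for hard spheres, one boundary ball covering $\Lambda_2$ forces the empty configuration.

\subsection{Applications}

Since the hypotheses are unchanged, so are the applications in~\cite{HTH}.
For instance, the continuum random cluster model with parameter $q\ge1$ has $e^{-H(\{X\}\mid\gamma)}=q^{1-k}$, where $k$ counts the clusters of $\gamma$ met by $B(X)$.
It satisfies~\eqref{eq_loc}, and~\eqref{eq_dom} with $\alpha=\lambda q$.
Its Gibbs state is therefore unique when $\lambda q<\alpha_c(d,Q)$.

\subsection{Discussion}

Our proof never starts from a Poisson configuration which then has to be conditioned on a random explored set.
Each step uses fresh random variables, and the Poisson process is one of the outputs.
This is why no stopping sets appear.
Stochastic domination is likewise a conclusion and not an input.

About balls we use only that intersection is a measurable symmetric relation.
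The constant in~\eqref{eq_dom} may also be replaced by a positive function $\alpha(X)$ that is integrable on $\Delta$, by making the same replacement in $\nu$ and $f_\gamma$ below.
Both extensions are already in~\cite{LO}.
That paper also treats unbounded Papangelou intensities, which we do not.

\section{Proof of Theorem~\ref{thm_coupling}}
\label{sec_coupling}

Fix $\Delta\in\Sbp$, and let $\nu$ be the restriction of $\alpha\Leb\otimes Q$ to $\Delta$.
This is a finite measure.

\subsection{Weights}

A \emph{weight} is a measurable function $f:\Omega_\Delta\to[0,1]$ with $f(\emptyset)=1$ that does not increase when a point is added.
For $\gamma\in\Omega_{\Delta^c}$, put
\[
 f_\gamma(\omega):=(\lambda/\alpha)^{|\omega|}\,e^{-H(\omega\mid\gamma)}.
\]
By~\eqref{eq_additive} and~\eqref{eq_dom}, this is a weight.
By~\eqref{eq_additive} and~\eqref{eq_loc},
\begin{equation}
\label{eq_factor}
 f_\gamma(\omega\cup\sigma)=f_\gamma(\omega)\,f_\emptyset(\sigma)
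 \qquad\text{whenever }B(\sigma)\cap B(\gamma\cup\omega)=\emptyset.
\end{equation}

For a measure $\mu\le\nu$, a configuration $\omega\in\Omega_\Delta$ and a bounded measurable function $h$, define
\[
 Z_{\mu,\omega}(h):=\sum_{n\ge0}\frac1{n!}\int h\bigl(\omega\cup\{X_1,\dots,X_n\}\bigr)\,\mu(\D X_1)\cdots\mu(\D X_n).
\]
For a weight $f$ and an event $E$, put
\[
 G^f_{\mu,\omega}(E):=\frac{Z_{\mu,\omega}(f\Ind_E)}{Z_{\mu,\omega}(f)},
 \qquad
 p^f_{\mu,\omega}(X):=\frac{Z_{\mu,\omega\cup X}(f)}{Z_{\mu,\omega}(f)},
\]
with $0/0:=0$.
Since $f$ is decreasing, $p^f_{\mu,\omega}(X)\in[0,1]$, and $Z_{\mu,\omega}(f)>0$ exactly when $f(\omega)>0$.
In that case $G^f_{\mu,\omega}$ is the law of $\omega$ together with a Poisson process of intensity $\mu$, reweighted by $f$.
In particular,
\begin{equation}
\label{eq_ends}
 G^{f_\gamma}_{\nu,\emptyset}=\Gb{\Delta,\gamma},\qquad
 G^{1}_{\nu,\emptyset}=\Poi{\Delta,\alpha,Q},\qquad
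 G^f_{0,\omega}=\delta_\omega\ \text{ if }f(\omega)>0.
\end{equation}
We shall pass from $\mu=\nu$ to $\mu=0$ in finitely many random steps.

\subsection{One step}

Let $\Gamma\subseteq\Delta$ be a Borel set with $m:=\mu(\Gamma)>0$, and put $\mu_t:=\mu-t\,\mu|_\Gamma$ for $0\le t\le1$.
Draw three independent variables: $T$ exponential with rate $m$, a point $X$ with law $\mu|_\Gamma/m$, and $U$ uniform on $[0,1[$.
The \emph{step in $\Gamma$} for the weight $f$ replaces $(\mu,\omega)$ by
\[
 (\mu',\omega'):=
 \begin{cases}
  (\mu_1,\ \omega)&\text{if }T\ge1,\\
  (\mu_T,\ \omega\cup X)&\text{if }T<1\text{ and }U<p^f_{\mu_T,\omega}(X),\\
  (\mu_T,\ \omega)&\text{otherwise.}
 \end{cases}
\]
In the first case the step is called \emph{blank}.
Informally, we remove the intensity from $\Gamma$ at constant speed until the removed part produces a Poisson point, and then decide whether to keep that point.
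The new measure $\mu'$ depends on neither $f$ nor $\omega$.

\begin{Lem}
\label{lem_step}
If $f(\omega)>0$, then $f(\omega')>0$ and
$\mathbb{E}\,G^f_{\mu',\omega'}(E)=G^f_{\mu,\omega}(E)$ for every event $E$.
\end{Lem}

\begin{proof}
A point $X$ is added only if $p^f_{\mu_T,\omega}(X)>0$, and then $f(\omega\cup X)>0$.

The $n$-th term of $Z_{\mu_t,\omega}(h)$ is a polynomial in $t$.
For $n\ge1$ its derivative on $[0,1]$ is bounded in modulus by $\|h\|_\infty\,\mu(\Delta)^n/(n-1)!$, so we may differentiate term by term.
By the product rule and the symmetry in $X_1,\dots,X_n$,
\[
 -\frac{\D}{\D t}Z_{\mu_t,\omega}(h)=\int_\Gamma Z_{\mu_t,\omega\cup X}(h)\,\mu(\D X).
\]
Put $g(t):=G^f_{\mu_t,\omega}(E)$.
The quotient rule, with $h=f\Ind_E$ and $h=f$, gives
\[
 -g'(t)=\int_\Gamma p^f_{\mu_t,\omega}(X)\,\bigl(G^f_{\mu_t,\omega\cup X}(E)-g(t)\bigr)\,\mu(\D X).
\]
The right-hand side is $m$ times the conditional mean of $G^f_{\mu',\omega'}(E)-g(t)$ given $T=t<1$.
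Hence
\[
 \mathbb{E}\,G^f_{\mu',\omega'}(E)
 =e^{-m}g(1)+\int_0^1e^{-mt}\bigl(m\,g(t)-g'(t)\bigr)\,\D t=g(0),
\]
because the integrand is the derivative of $-e^{-mt}g(t)$.
\end{proof}

\subsection{Construction of the disagreement coupling}

Let $\gamma^1,\gamma^2\in\Omega_{\Delta^c}$, and take the weights $f^1:=f_{\gamma^1}$, $f^2:=f_{\gamma^2}$ and $f^3:=1$.
We update a state $(\mu,\omega^1,\omega^2,\omega^3)$, starting from $(\nu,\emptyset,\emptyset,\emptyset)$.
Each step draws a fresh triple $(T,X,U)$ and applies this same triple to all three pairs $(\mu,\omega^i)$, with the weight $f^i$ for the $i$-th.
The \emph{influence zone} of the current state is
\[
 I:=\bigl\{Y\in\Delta\ \big|\ B(Y)\cap B(\gamma^1\cup\gamma^2\cup\omega^1\cup\omega^2)\ne\emptyset\bigr\}.
\]
\begin{description}
\item[Phase 1.] While $\mu(I)>0$, make a step in the current zone $I$.
\item[Phase 2.] Then, while $\mu(\Delta)>0$, make a step in $\Delta$.
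\end{description}
Let $(\xi^1,\xi^2,\xi^3)$ be the final value of $(\omega^1,\omega^2,\omega^3)$.
We check that this is well defined and satisfies Definition~\ref{def_dac}.

\paragraph{Termination.}
A blank step in $\Gamma$ adds no point and leaves $\Gamma$ without mass, so it ends the current phase.
Given the past, each step is blank with probability at least $e^{-\nu(\Delta)}$.
Thus the procedure almost surely stops, and it stops with $\mu=0$.

\paragraph{Measurability.}
After steps in $\Gamma_1,\dots,\Gamma_n$ with times $T_1,\dots,T_n$, the measure $\mu$ has $\nu$-density $\prod_{k\le n}\bigl(1-\min(T_k,1)\Ind_{\Gamma_k}\bigr)$.
Both $f_\gamma(\omega)$ and $\Ind_I(Y)$ are jointly measurable in all their arguments.
By induction and Fubini's theorem, this density, the three configurations and the law of the next triple depend measurably on $(\gamma^1,\gamma^2)$ and the earlier triples.
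So the procedure is given by a sequence of probability kernels.
The probability that it stops after $n$ steps with output in a given event is then measurable in $(\gamma^1,\gamma^2)$, and we sum over $n$.

\paragraph{Marginals.}
Fix $i$ and an event $E$.
Let $M_n\in[0,1]$ be the value of $G^{f^i}_{\mu,\omega^i}(E)$ after $n$ steps, kept constant once the procedure has stopped.
Lemma~\ref{lem_step}, applied conditionally on the past, shows that $f^i(\omega^i)$ stays positive and that $\mathbb{E}M_n=M_0$.
By~\eqref{eq_ends}, $M_n=\Ind_E(\xi^i)$ for all large $n$.
Bounded convergence gives $\mathbb{P}(\xi^i\in E)=G^{f^i}_{\nu,\emptyset}(E)$, which by~\eqref{eq_ends} is~\eqref{eq_marginals}.

\paragraph{Inclusion.}
Since $p^{f^3}_{\mu,\omega}\equiv1$, every step that is not blank puts its point into $\omega^3$.
This gives~\eqref{eq_inclusion}.

\paragraph{Connection.}
A ball added to $\omega^1$ or $\omega^2$ in Phase~1 meets a ball of $\gamma^1\cup\gamma^2$ or one added to $\omega^1\cup\omega^2$ earlier.
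By induction, it is connected to $\gamma^1\cup\gamma^2$ in $\xi^1\cup\xi^2\subseteq\xi^3$.
To obtain~\eqref{eq_connection}, it remains to see that $\omega^1$ and $\omega^2$ gain the same points in Phase~2.

Let $\bar\omega^1$, $\bar\omega^2$ and $\bar I$ be the values at the end of Phase~1.
From then on $\mu(\bar I)=0$, so all later points, and all integration variables in $Z$, almost surely avoid $\bar I$.
Suppose that both configurations have so far gained the same set $\sigma$ in Phase~2.
By~\eqref{eq_factor}, the next acceptance probabilities are
\[
 p^{f^i}_{\mu_T,\bar\omega^i\cup\sigma}(X)
 =\frac{f^i(\bar\omega^i)\,Z_{\mu_T,\sigma\cup X}(f_\emptyset)}{f^i(\bar\omega^i)\,Z_{\mu_T,\sigma}(f_\emptyset)},
 \qquad i=1,2.
\]
They do not depend on $i$.
As $U$ is shared, both configurations take the same decision.
This proves Theorem~\ref{thm_coupling}.\qed

\section{Disagreement percolation proofs}
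\label{sec_consequences}

Assume a disagreement coupling family at level $(\oa,\oQ)$.
Write $\Pi:=\Poi{\oa,\oQ}$, with restrictions $\Pi_\Lambda$, and let $\cP$ be a Gibbs state.
We use the family in two ways.

First, let $\varphi\ge0$ be increasing and \emph{local}, meaning $\cF_\Lambda$-measurable for some bounded $\Lambda$.
The DLR equation in $\Lambda$, with~\eqref{eq_marginals} and~\eqref{eq_inclusion}, gives
\begin{equation}
\label{eq_dominated}
 \cP(\varphi)\le\Pi(\varphi).
\end{equation}

Second, let $\Lambda_1\subseteq\Lambda$ be bounded Borel sets.
Let $h$ be either the indicator of an event in $\cF_{\Lambda_1}$ or the count $|\xi_{\Lambda_1}|$.
In both cases $|h(\xi^1)-h(\xi^2)|\le|(\xi^1\bigtriangleup\xi^2)_{\Lambda_1}|$.
So the three properties of the coupling give, for $\gamma^1,\gamma^2\in\Omega_{\Lambda^c}$,
\begin{equation}
\label{eq_basic}
 |\Gb{\Lambda,\gamma^1}(h)-\Gb{\Lambda,\gamma^2}(h)|\le\varphi_\Lambda(\gamma^1\cup\gamma^2),
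\end{equation}
where
\[
 \varphi_\Lambda(\gamma):=\int\bigl|\{X\in\omega_{\Lambda_1}\mid X\Conn{\omega}\gamma_{\Lambda^c}\}\bigr|\;\Pi_\Lambda(\D\omega).
\]

\subsection{Proof of Theorem~\ref{thm_unique}}

A connection to $\gamma$ ends in a single ball of $\gamma$.
Hence $\varphi_\Lambda$ is the increasing limit of the local increasing functions $\gamma\mapsto\varphi_\Lambda(\gamma_{[-k,k]^d})$, and~\eqref{eq_dominated} applies to it.
For $E\in\cF_{\Lambda_1}$, the DLR equation and~\eqref{eq_basic} with $\gamma^2=\emptyset$ yield
\[
 |\cP(E)-\Gb{\Lambda,\emptyset}(E)|\le\cP(\varphi_\Lambda)\le\Pi(\varphi_\Lambda).
\]
Under $\Pi$, the configurations $\xi_\Lambda$ and $\xi_{\Lambda^c}$ are independent.
So the right-hand side is at most the $\Pi$-mean number of points of $\xi_{\Lambda_1}$ whose cluster contains a ball centred outside $\Lambda$.
All clusters are almost surely finite and $|\xi_{\Lambda_1}|$ is integrable, so this mean tends to $0$ along $\Lambda=[-n,n]^d$.
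Thus $\cP(E)=\lim_n\Gb{[-n,n]^d,\emptyset}(E)$ for every local event $E$, and this determines $\cP$.\qed

\subsection{Proof of Theorem~\ref{thm_decay}}

Let $\gamma\in\Omega_{\Lambda^c}$ have radii at most $r_0$.
A ball of radius at most $r_0$ centred in $\Lambda_1$ has distance at least $\theta(\Lambda_1,\Lambda^c)-2r_0$ from $B(\gamma)$, and is covered by at most $(2r_0+1)^d$ unit cubes.
The Mecke equation and Theorem~\ref{thm_boolean} therefore give
\[
 \varphi_\Lambda(\gamma)
 =\oa\int_{\Lambda_1\times\RR_+}\Pi_\Lambda\bigl(X\Conn{\xi}\gamma\bigr)\,(\Leb\otimes\oQ)(\D X)
 \le C\,\Leb(\Lambda_1)\,e^{-\kappa\,\theta(\Lambda_1,\Lambda^c)},
\]
with $C:=\oa\,(2r_0+1)^dKe^{2\kappa r_0}$.
We take $K':=\max(1,C,\oa C)$.

By~\eqref{eq_dominated}, all radii are $\cP$-almost surely at most $r_0$.
Apply~\eqref{eq_basic} with $\gamma^1=\gamma$, and average over $\gamma^2=\xi_{\Lambda^c}$ under $\cP$, to get
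\begin{equation}
\label{eq_boundary}
 |\Gb{\Lambda,\gamma}(h)-\cP(h)|\le C\,\Leb(\Lambda_1)\,e^{-\kappa\,\theta(\Lambda_1,\Lambda^c)}.
\end{equation}
With $h=\Ind_E$ and $\Lambda=\Lambda_2$, this is (a).

Next let $\Lambda_1,\Lambda_2$ be non-empty with $s:=\theta(\Lambda_1,\Lambda_2)>0$, since (b) is trivial otherwise.
The bounded set $\Lambda:=\{x\mid\theta(x,\Lambda_1)<s\}$ contains $\Lambda_1$, misses $\Lambda_2$, and has $\theta(\Lambda_1,\Lambda^c)\ge s$.
If $u\ge0$ is integrable and $\cF_{\Lambda_2}$-measurable, the DLR equation in $\Lambda$ and~\eqref{eq_boundary} give
\begin{align*}
 |\cP(hu)-\cP(h)\cP(u)|
 &\le\int u(\gamma)\,\bigl|\Gb{\Lambda,\gamma_{\Lambda^c}}(h)-\cP(h)\bigr|\,\cP(\D\gamma)\\
 &\le C\,\Leb(\Lambda_1)\,\cP(u)\,e^{-\kappa s}.
\end{align*}
With $h=\Ind_E$ and $u=\Ind_F$, this is (b).

Finally, by~\eqref{eq_dominated} the densities $\rho_1$ and $\rho_2$ exist and are bounded by $\oa$ and $\oa^2$.
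Taking $h=|\xi_{\Lambda_1}|$ and $u=|\xi_{\Lambda_2}|$ in the last display gives
\[
 \Bigl|\int_{\Lambda_1\times\Lambda_2}\rho(x,y)\,\D x\,\D y\Bigr|
 \le\oa C\,\Leb(\Lambda_1)\Leb(\Lambda_2)\,e^{-\kappa\,\theta(\Lambda_1,\Lambda_2)}.
\]
Let $\Lambda_1$ and $\Lambda_2$ be equal cubes shrinking to $x$ and to $y\ne x$.
Lebesgue's differentiation theorem gives (c).\qed

\end{document}
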